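\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Stable quantum currents with Hilbert--Schmidt flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unitary operator whose flux through a projection is trace class and has non-zero index is known to have absolutely continuous spectrum on the whole unit circle. We prove that a Hilbert--Schmidt flux suffices for almost every relative phase between the two sides, and we identify the entire absolutely continuous part. For the Chalker--Coddington model with random phases, square summable leakage along an interface therefore produces a current, whatever the bulk. No decay is needed if the interface widens logarithmically. Examples show that the Hilbert--Schmidt condition is optimal, that the exceptional phases may include any null set, and that the trace class condition is optimal if no phase may be excluded.
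\end{abstract}

\section{Introduction}

We study the absolutely continuous spectrum of unitary network models, the spectral mark of a current escaping to infinity. Our examples are the Chalker--Coddington model of the quantum Hall transition \cite{CC} and Coined Quantum Walks on $\bZ^d$. In both, the evolution $U$ is assembled from small unitary matrices. The aim is to detect a current from the matrices along a curve, knowing nothing about the bulk, which may well be localised \cite{ABJ2}.

Asch, Bourget and Joye \cite{ABJ} did this by means of the flux through an orthogonal projection $P$ and its index \cite{ASS},
\[
\Phi=U^*PU-P,\qquad \ind(\Phi)=\dim\ker(\Phi-1)-\dim\ker(\Phi+1).
\]
Building on \cite{Ced}, they proved that $\sigma_{ac}(U)=S^1$ if $\Phi$ is trace class and $\ind(\Phi)\ne0$. For the Chalker--Coddington model this asks that the amplitudes $\eps_z$ for crossing an interface be summable. Their criterion underlies the results on absolutely continuous edge spectrum in a spectral gap \cite{BW,BC} and, recently, in a mobility gap \cite{BY}. All of these works reduce the problem to a trace class commutator. In one-dimensional problems, on the other hand, the threshold is square summability \cite{DK,KLS,BMST}, but the proofs rely on sum rules or transfer matrices for a known background. For self-adjoint block operators, Denisov \cite{D1} treated off-diagonal Hilbert--Schmidt perturbations under a separation condition on the spectra of the blocks.

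Here we reach the Hilbert--Schmidt class with no condition on the background. We consider the family
\begin{equation}\label{eq:family}
U_\zeta=(P+\zeta P^\perp)U,\qquad \zeta\in S^1,
\end{equation}
in which $\zeta$ plays the role of a constant potential difference between the two sides. All its members have the same flux. We show that for almost every $\zeta$ a Hilbert--Schmidt flux of index $n$ forces $U_\zeta$ to contain a bilateral shift of multiplicity $|n|$. Moreover, the absolutely continuous part of $U_\zeta$ is then determined by the two compressions of $U$, see Theorem \ref{thm:general}. In models with uniform random phases the parameter $\zeta$ is absorbed by the disorder.

We next apply this to Quantum Walks with leaking leads, Theorem \ref{thm:leads}. Along straight leads, square summable leakage suffices for every coin, with no averaging.

The last section concerns the Chalker--Coddington model. Theorem \ref{thm:main} replaces $\sum\eps_z<\infty$ by $\sum\eps_z^2<\infty$, and for random phases by a weaker condition which allows a non-compact flux. Theorem \ref{thm:optimal} shows that neither the exponent $2$ nor the words ``almost every'' can be improved.

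\section{General results}

Hilbert spaces are separable, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $S^1$ carries normalised Lebesgue measure. A unitary operator \emph{contains} another one if the latter is unitarily equivalent to a direct summand of the former.

The \emph{unitary asymptote} of a contraction $T$ is the unitary $R$, unique up to equivalence, for which there is a linear map $X$ with
\[
XT=RX,\qquad \|Xx\|=\lim_{k\to\infty}\|T^kx\|,\qquad \bigcup_{k\ge0}R^{-k}\ran X\ \text{ dense},
\]
see \cite[Chapter IX]{SNF}. Given a unitary $U$ and an orthogonal projection $P$ on $\bH$, write
\[
U=\begin{pmatrix}T_+&B'\\ B&T_-\end{pmatrix}\quad\text{on}\quad \bH_+\oplus\bH_-=\ran P\oplus\ran P^\perp ,
\]
and let $R_\pm,X_\pm$ belong to $T_\pm$. Thus $R_\pm$ describes the part of a wave that never leaves $\bH_\pm$.

Averaging over a parameter in which the evolution is analytic has been used for slowly decaying potentials by Denisov \cite{D2} and Safronov \cite{Saf}. The recursion \eqref{eq:roesser} below is a conservative Givone--Roesser system, as studied in \cite{BKSV}. For triangular systems, a link between stability of the diagonal blocks and inner transfer functions was found in \cite{DS}.

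\begin{thm}\label{thm:general}
Let $U$ be unitary, $P$ an orthogonal projection and $U_\zeta$ as in \eqref{eq:family}. For almost every $\zeta\in S^1$:
\begin{enumerate}
\item there is a unitary $\widetilde U_\zeta$ such that $U_\zeta\simeq R_+\oplus\zeta R_-\oplus\widetilde U_\zeta$;
\item if $P^\perp UP$ is Hilbert--Schmidt, then $\widetilde U_\zeta$ can be chosen without absolutely continuous spectrum;
\item if $P^\perp UP$ is Hilbert--Schmidt, then $n=\ind(\Phi)\in\bZ\cup\{+\infty\}$ is defined and $U_\zeta$ contains a bilateral shift of multiplicity $|n|$. In particular, $n\neq0$ implies
\[
\sigma_{ac}(U_\zeta)=S^1 .
\]
\end{enumerate}
\end{thm}

The proof and the applications use the following properties of contractions.

\begin{prop}\label{prop:contraction}
Let $T$ be a contraction with unitary asymptote $R$.
\begin{enumerate}
\item If $\|\phi\|=1$ and $T^*\phi=0$, then $\sum_{k\ge0}|\langle y,T^k\phi\rangle|^2\le\|y\|^2$ for all $y$. Moreover the essential support of the absolutely continuous spectrum of $R$ has measure at least $\lim_k\|T^k\phi\|^2$.
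\item If $1-T^*T$ is trace class and $n=\dim\ker T^*-\dim\ker T>0$, then $R$ contains a bilateral shift of multiplicity $n$.
\item $T$ is the direct sum of a unitary and a completely non-unitary contraction. If $T$ is completely non-unitary, then $R$ is absolutely continuous.
\item A contraction valued analytic function on the unit disc, as well as its adjoint, has strong radial limits almost everywhere.
\end{enumerate}
\end{prop}

\begin{rem}
The hypothesis of items 2 and 3 of the theorem holds if $\Phi$ is Hilbert--Schmidt. For trace class $\Phi$, item 3 holds for every $\zeta$ by \cite[Theorem 2.1]{ABJ}. Item 1 needs no hypothesis at all.

Items 3 and 4 of the proposition are classical, see \cite[Theorems I.3.2, II.6.4 and Section V.2]{SNF}; recall that $R$ is a summand of the minimal unitary dilation of $T$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:contraction}]
1. Since $\Ket\phi\Bra\phi\le1-TT^*$, we have $|\langle y,T^k\phi\rangle|^2\le\|T^{*k}y\|^2-\|T^{*(k+1)}y\|^2$, and the sum telescopes. By duality,
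\[
\|p(R)X\phi\|\le\|p(T)\phi\|\le\|p\|_{L^2(S^1)}
\]
for every polynomial $p$. Every trigonometric polynomial has the same modulus on $S^1$ as a polynomial. So the spectral measure of $X\phi$ has a density bounded by $1$. Its mass is $\lim\|T^k\phi\|^2$.

2. Write $T=V|T|$, where $V$ is an isometry and $\bL=\ker V^*$ has dimension $n$. Put $K=(1-|T|)^{1/2}$. Then $K^2\le1-T^*T$, so $K$ is Hilbert--Schmidt. For a unit vector $x\in\bL$ the vectors $x_m=V^mx$ are orthonormal, hence $\delta_m^2:=\sum_{j\ge m}\|Kx_j\|^2\to0$. Sum the identities
\[
\langle x_{m+j+1},T^{j+1}x_m\rangle=\langle x_{m+j},T^jx_m\rangle-\langle Kx_{m+j},KT^jx_m\rangle
\]
over $0\le j<k$. Since $\sum_j\|KT^jx_m\|^2\le1$, this gives $|1-\langle x_{m+k},T^kx_m\rangle|\le\delta_m$, and thus $\|(V^k-T^k)x_m\|^2\le2\delta_m$. By linearity,
\[
\lim_{m\to\infty}\ \sup_k\|(V^k-T^k)V^my\|=0
\]
for $y$ in the algebraic span of the spaces $V^j\bL$. It follows that $R^{-m}XV^my$ is a Cauchy sequence. Its limit $\Omega y$ satisfies $\|\Omega y\|=\lim_m\lim_k\|T^kV^my\|=\|y\|$ and $\Omega Vy=R\Omega y$. Hence $\Omega\bL$ is an $n$-dimensional wandering subspace for $R$.
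\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Item 1.} On $L^2(S^1;\bH)$ let $Z$, $\cU_+$ and $\cU_-$ be multiplication by $\zeta$, $U_\zeta$ and $\bar\zeta U_\zeta$. Identify $\bH$ with the constant functions, and let $\Pi_\pm$ be the projection onto $\bH_\pm$. For $k\ge0$, $U_\zeta^k$ is a polynomial in $\zeta$ with constant term $(PU)^k$, and $(\bar\zeta U_\zeta)^k$ is a polynomial in $\bar\zeta$ with constant term $(P^\perp U)^k$. Therefore
\begin{equation}\label{eq:dilation}
\Pi_\pm\cU_\pm^kx=T_\pm^kx,\qquad x\in\bH_\pm .
\end{equation}
For $k\le l$ this gives $\|\cU_\pm^{-k}T_\pm^kx-\cU_\pm^{-l}T_\pm^lx\|^2=\|T_\pm^kx\|^2-\|T_\pm^lx\|^2$. So the limits
\[
J_\pm x=\lim_{k\to\infty}\cU_\pm^{-k}T_\pm^kx
\]
exist, and $\cU_\pm J_\pm=J_\pm T_\pm$. The pointwise scalar products of the approximants converge in $L^1(S^1)$. As $U_\zeta$ is unitary, we obtain for almost every $\zeta$
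\[
\langle J_\pm x(\zeta),J_\pm y(\zeta)\rangle=\langle X_\pm x,X_\pm y\rangle,\qquad
\langle J_+x(\zeta),J_-y(\zeta)\rangle=0 .
\]
Outside one null set, these identities and the intertwining relations hold for all $x,y$ in countable dense $T_\pm$-invariant subsets of $\bH_\pm$. Then
\[
R_+^{-k}X_+x\oplus(\zeta R_-)^{-k}X_-y\ \longmapsto\ U_\zeta^{-k}\big(J_+x(\zeta)+J_-y(\zeta)\big)
\]
extends to an isometry $W_\zeta$ with $U_\zeta W_\zeta=W_\zeta(R_+\oplus\zeta R_-)$. Its range reduces $U_\zeta$. We let $\widetilde U_\zeta$ be the restriction to the orthogonal complement.

\medskip
\emph{Item 3.} The operator $1-T_+^*T_+=B^*B$ is trace class, and
\[
\ker(\Phi+1)=\ker T_+=U^*\ker T_-^*,\qquad \ker(\Phi-1)=\ker T_-=U^*\ker T_+^* .
\]
The first space is finite dimensional, so $n$ is defined. If $n>0$, apply Proposition \ref{prop:contraction}(2) to $T_+$ and use item 1. If $n<0$, then $\ker T_+^*$ is finite dimensional. Since $T_+^*T_+$ and $T_+T_+^*$ are unitarily equivalent off their kernels, $B'B'^*=1-T_+T_+^*$ is trace class. So is $1-T_-^*T_-=B'^*B'$, and the same argument applies to $T_-$.

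\medskip
\emph{Item 2.} The unitary parts of $T_\pm$ act on subspaces which reduce $U$ and $P$ and lie in $\ran W_\zeta$. We may thus assume that $T_\pm$ are completely non-unitary. This has two consequences. First, $W_\zeta W_\zeta^*\le P_{ac}(U_\zeta)$ by Proposition \ref{prop:contraction}(3). Second, $\bH_+$ is cyclic for $U_\zeta$, because $T_-$ is unitary on any reducing subspace of $U_\zeta$ contained in $\bH_-$. It is therefore enough to prove, for every unit vector $\phi\in\bH_+$,
\begin{equation}\label{eq:goal}
\int\|P_{ac}(U_\zeta)\phi\|^2d\zeta\le\int\|W_\zeta^*\phi\|^2d\zeta .
\end{equation}
Indeed, for almost every $\zeta$ the projection $P_{ac}(U_\zeta)-W_\zeta W_\zeta^*$ then annihilates a countable dense subset of $\bH_+$. As it commutes with $U_\zeta$, it is zero.

\emph{Step 1: the right side of \eqref{eq:goal}.} Expand
\[
U_\zeta^t\phi=\sum_{a+b=t}\zeta^b(h_{a,b}+v_{a,b}),\qquad a,b\ge0,\quad h_{a,b}\in\bH_+,\quad v_{a,b}\in\bH_- .
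\]
Then
\begin{equation}\label{eq:roesser}
h_{a+1,b}+v_{a,b+1}=U(h_{a,b}+v_{a,b}),\qquad h_{0,b}=\delta_{b,0}\phi,\quad v_{a,0}=0 .
\end{equation}
By \eqref{eq:dilation}, as $t\to\infty$ the projections $\cU_\pm^{-t}\Pi_\pm\cU_\pm^t$ map $\cU_\pm^jx$ to vectors converging to $\cU_\pm^jJ_\pm x$, for $x\in\bH_\pm$ and $j\in\bZ$. They vanish on the orthogonal complement of all the $\cU_\pm^jx$. Hence they converge strongly to projections $E_\pm$.

The projections $Z^bE_\pm Z^{-b}$, for $b\in\bZ$ and both signs, are mutually orthogonal, since their approximants are. The functions in their ranges take values in $\ran W_\zeta$ almost everywhere. Finally,
\[
\|\Pi_+\cU_+^tZ^{-b}\phi\|=\|h_{t-b,b}\|,\qquad \|\Pi_-\cU_-^tZ^a\phi\|=\|v_{a,t-a}\|.
\]
So the following limits exist, and
\begin{equation}\label{eq:escape}
\sum_b\lim_a\|h_{a,b}\|^2+\sum_a\lim_b\|v_{a,b}\|^2\le\int\|W_\zeta^*\phi\|^2d\zeta .
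\end{equation}

\emph{Step 2: elimination of $\bH_-$.} For $|\beta|<1$ put
\[
\Theta(\beta)=T_++\beta B'(1-\beta T_-)^{-1}B .
\]
By \eqref{eq:roesser}, $\sum_b\beta^bh_{a,b}=\Theta(\beta)^a\phi$. For $x\in\bH_+$ and $y=(1-\beta T_-)^{-1}Bx$ one has $U(x+\beta y)=\Theta x+y$. So $\Theta$ is a contraction, and $A=(1-\Theta^*\Theta)^{1/2}$ satisfies
\begin{equation}\label{eq:harmonic}
\|A(\beta)x\|^2=(1-|\beta|^2)\|y\|^2\le\re\big\langle Bx,(1+\beta T_-)(1-\beta T_-)^{-1}Bx\big\rangle .
\end{equation}
By Proposition \ref{prop:contraction}(4), $\Theta(\eta)$ and $A(\eta)$ exist as strong radial limits for almost every $\eta\in S^1$. We claim that
\begin{equation}\label{eq:HS}
\lim_{\rho\uparrow1}\|A(\rho\eta)-A(\eta)\|_2=0\quad\text{for almost every }\eta .
\end{equation}
Let $(e_j)$ be an orthonormal basis of $\bH_+$, and let $p_N(\beta)$ be the sum over $j>N$ of the right side of \eqref{eq:harmonic} with $x=e_j$. This is a non-negative harmonic function, and $p_N(0)=\sum_{j>N}\|Be_j\|^2\to0$. Its radial limits $p_N(\eta)$ decrease with $N$ and have integral at most $p_N(0)$. They therefore tend to $0$ almost everywhere. Since
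\[
\limsup_{\rho\uparrow1}\sum_{j>N}\|A(\rho\eta)e_j\|^2\le p_N(\eta),
\]
strong convergence improves to \eqref{eq:HS}.

\emph{Step 3: the left side of \eqref{eq:goal}.} For $|\lambda|<1$ define
\[
\psi=(1-\lambda\Theta(\beta))^{-1}\phi,\qquad g=\langle\phi,\psi\rangle,\qquad w=2\re g-1,\qquad w_0=\|A(\beta)\psi\|^2 ,
\]
as functions of $(\lambda,\beta)$. Then $w=\|\psi\|^2-|\lambda|^2\|\Theta\psi\|^2\ge w_0$. In particular $1/g$ is bounded and analytic on the bidisc. Its boundary values on the torus are non-zero almost everywhere. They are attained in $L^2$, whether the two radii tend to $1$ together or one after the other. From now on $\lambda\in S^1$, and the same letters denote boundary values. Since $g(\lambda,\lambda\zeta)$ is the boundary value of $\langle\phi,(1-\lambda U_\zeta)^{-1}\phi\rangle$,
\begin{equation}\label{eq:density}
\int\|P_{ac}(U_\zeta)\phi\|^2d\zeta=\iint w(\lambda,\eta)\,d\lambda\,d\eta .
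\end{equation}
For $|\beta|<1$, and for almost every $\beta\in S^1$, Parseval's identity gives
\begin{equation}\label{eq:w0}
\int w_0(\lambda,\beta)\,d\lambda=\sum_a\big(\|\Theta^a\phi\|^2-\|\Theta^{a+1}\phi\|^2\big)=1-\lim_a\|\Theta^a\phi\|^2 .
\end{equation}
Also $\int w(\lambda,\beta)\,d\lambda\le1$, because $w$ is non-negative and harmonic in $\lambda$ with value $1$ at the origin. Thus for $\rho<1$
\begin{equation}\label{eq:rows}
\iint(w-w_0)(\lambda,\rho\eta)\,d\lambda\,d\eta\le\lim_a\sum_b\rho^{2b}\|h_{a,b}\|^2\le\sum_b\lim_a\|h_{a,b}\|^2 .
\end{equation}

We show that the integrand converges in measure as $\rho\uparrow1$. For $w$ this was noted above. For $w_0$, let $Q=1-\Ket\phi\Bra\phi$. Inside the disc $(1-\lambda Q\Theta)\psi=g\phi$, so
\[
A\psi=g\sum_{a\ge0}\lambda^aAY\delta_a ,
\]
where $Y(\beta):\ell^2\to\bH_+$ maps the basis vector $\delta_a$ to $(Q\Theta(\beta))^a\phi$. As $(Q\Theta)^*\phi=0$, Proposition \ref{prop:contraction}(1) shows that the analytic function $Y$ is contraction valued. Hence $Y(\rho\eta)^*\to Y(\eta)^*$ strongly for almost every $\eta$. Together with \eqref{eq:HS}, this gives $\|(AY)(\rho\eta)-(AY)(\eta)\|_2\to0$. So the series above converges to its boundary value in $L^2(d\lambda)$ for almost every $\eta$, and $w_0$ converges in measure.

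By Fatou's lemma, the left side of \eqref{eq:rows} at $\rho=1$ is also at most $\sum_b\lim_a\|h_{a,b}\|^2$. On the other hand, \eqref{eq:w0} and \eqref{eq:roesser} give
\[
\iint w_0(\lambda,\eta)\,d\lambda\,d\eta=\sum_a\sum_b\big(\|h_{a,b}\|^2-\|h_{a+1,b}\|^2\big)=\sum_a\lim_b\|v_{a,b}\|^2 .
\]
Adding these two relations and using \eqref{eq:density} and \eqref{eq:escape}, we obtain \eqref{eq:goal}.
\end{proof}

On a space with a distinguished orthonormal basis, $D_\omega$ denotes the diagonal operator whose entries $\omega_x$ are independent and uniform on $S^1$.

\begin{cor}\label{cor:random}
If $P$ is diagonal and $P^\perp UP$ is Hilbert--Schmidt, then almost surely $D_\omega U$ contains a bilateral shift of multiplicity $|\ind(\Phi)|$.
\end{cor}

\begin{proof}
The operators $D_\omega U$ and $U$ have the same flux, and $(D_\omega U)_\zeta$ has the same law as $D_\omega U$. The conclusion means that the matrix of spectral densities has rank at least $|\ind(\Phi)|$ almost everywhere, which is a measurable condition. Apply Theorem \ref{thm:general}(3) and Fubini's theorem.
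\end{proof}

\section{Quantum Walks with leaking leads}

A Coined Quantum Walk acts on $\ell^2(\bZ^d;\bC^{2d})$ by
\[
U\Ket{x,\tau}=\sum_{\tau'}\langle\tau',C(x)\tau\rangle\Ket{x+\tau',\tau'},
\]
where $\tau,\tau'$ run through the $2d$ lattice directions and the coins $C(x)$ are unitary. If $P$ is diagonal, then $U_\zeta$ and $D_\omega U$ are again such walks.

\begin{definition}
An \emph{outgoing lead} is a sequence of distinct states $e_t=\Ket{x_t,\tau_t}$, $t\ge1$, with $x_{t+1}=x_t+\tau_{t+1}$. It is \emph{straight} if $\tau_t$ is constant. Its \emph{leakage} is
\[
\eps_t=(1-|c_t|^2)^{1/2},\qquad c_t=\langle e_{t+1},Ue_t\rangle=\langle\tau_{t+1},C(x_t)\tau_t\rangle .
\]
\end{definition}

The leads of \cite[Section 3]{ABJ} have $\eps_t=0$, and the perturbations of the coins allowed there keep the leakage summable.

\begin{thm}\label{thm:leads}
Consider $n<\infty$ outgoing leads with no state in common, and suppose that $\sum_t\eps_t^2<\infty$ along each. Let $P$ project onto the span of their states. Then, whatever the remaining coins:
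\begin{enumerate}
\item $U_\zeta$ for almost every $\zeta$, and $D_\omega U$ almost surely, contain a bilateral shift of multiplicity $n$;
\item if the leads are straight, so does $U$ itself.
\end{enumerate}
\end{thm}

\begin{proof}
Multiplying the $e_t$ by phases, we may assume $c_t\ge0$. Then $\sum_t(1-c_t)<\infty$.

1. We have $\|Ue_t-e_{t+1}\|^2=2(1-c_t)$. So $P^\perp UP$ is Hilbert--Schmidt, and $T_+$ is a compact perturbation of a unilateral shift of multiplicity $n$. Thus $\ind(\Phi)=n$, and Theorem \ref{thm:general} and Corollary \ref{cor:random} apply.

2. On a straight lead, only one lattice path of $t-s$ steps joins $x_s$ to $x_t$. Hence
\[
\|U^{-s}e_s-U^{-t}e_t\|^2=2-2c_s\cdots c_{t-1},\qquad s<t,
\]
and $\phi=\lim_t U^{-t}e_t$ exists. The vectors $U^k\phi=\lim_tU^{-t}e_{t+k}$, taken over all leads and all $k\in\bZ$, are orthonormal.
\end{proof}

\section{Interface currents in the Chalker--Coddington model}

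We use the conventions of \cite{ABJ}. Each \emph{node} $z\in\bZ\times2\bZ$ carries a unitary matrix
\[
S_z=q_z\begin{pmatrix}r_z&-t_z\\ \bar t_z&\bar r_z\end{pmatrix},\qquad |q_z|=|r_z|^2+|t_z|^2=1,
\]
and $U$ acts on $\ell^2(\bZ^2)$ by
\begin{align*}
\begin{pmatrix}U\Ket{2j,2k}\\ U\Ket{2j+1,2k-1}\end{pmatrix}&=S_{2j,2k}\begin{pmatrix}\Ket{2j,2k-1}\\ \Ket{2j+1,2k}\end{pmatrix},\\
\begin{pmatrix}U\Ket{2j+1,2k}\\ U\Ket{2j+2,2k+1}\end{pmatrix}&=S_{2j+1,2k}\begin{pmatrix}\Ket{2j+2,2k}\\ \Ket{2j+1,2k+1}\end{pmatrix}.
\end{align*}
The two inputs and two outputs of a node are the corners of a unit square. We place the node at its centre and measure distances in the supremum norm. The directed sides of the square are called $r$-edges or $t$-edges, according to the amplitude they carry. The $t$-edges form disjoint cycles around unit squares, and so do the $r$-edges. The model with random phases is $D_\omega U$.

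\begin{definition}
An \emph{interface} is a simple, doubly infinite path in the dual lattice, one end of which eventually cuts only $r$-edges and the other only $t$-edges. We denote by $\Lambda$ the set of sites on one side, and put $P=\chi_\Lambda$.

Apart from a finite set $F$, the nodes on the path form two ends $V_r$ and $V_t$. For $z\in V_r$ put $\eps_z=|r_z|$, and let $\ell_z\in[0,\infty]$ be the distance from $z$ to the nearest node with $|r|>r_0:=1/128$. For $z\in V_t$ define $\eps_z$ and $\ell_z$ in the same way, with $t$ in place of $r$.
\end{definition}

A node $z\in V_r\cup V_t$ has exactly one input $x_z$ and one output in $\Lambda$, and $\eps_z^2$ is the probability of crossing the interface there. Let $n_z$ be the number of outputs of $z$ in $\Lambda$ minus the number of its inputs in $\Lambda$. By \cite[Proposition 4.2 and Theorem 4.7]{ABJ},
\begin{equation}\label{eq:count}
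\sum_{z\in F}n_z=\pm1,
\end{equation}
and this number equals $\ind(\Phi)$ whenever $\sup\eps_z<1$. That theorem gives $\sigma_{ac}(U)=S^1$ under the condition $\sum\eps_z<\infty$. Sums below run over $V_r\cup V_t$.

\begin{thm}\label{thm:main}
Consider a Chalker--Coddington model and an interface.
\begin{enumerate}
\item If $\sum\eps_z^2<\infty$, then $U_\zeta$ contains a bilateral shift for almost every $\zeta$.
\item If
\begin{equation}\label{eq:wall}
\sum\min\big(\eps_z^2,\,2^{-\ell_z/2}\big)<\infty,
\end{equation}
then $D_\omega U$ contains a bilateral shift almost surely.
\end{enumerate}
In both cases the absolutely continuous spectrum is the whole unit circle.
\end{thm}

\begin{proof}
Item 1 follows from \eqref{eq:count} and Theorem \ref{thm:general}(3). For item 2 we show that, after a finite rank modification, a particle has a probability close to $1$ of never leaving $\Lambda$.

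\emph{Step 1: the modification.} Exchanging the sides if necessary, assume that the sum \eqref{eq:count} is $+1$. By \eqref{eq:wall}, only finitely many nodes of the path have $\eps_z>r_0$; we add them to $F$. We also replace $\ell_z$ by its minimum with the distance from $z$ to $F$. This preserves \eqref{eq:wall}. Given $\delta>0$, choose a finite set $F'\subset V_r\cup V_t$ outside which the series \eqref{eq:wall} has sum less than $\delta$.

Define a unitary $U'$ by two changes. At the nodes of $F'$, set $\eps_z=0$. On the inputs of $F$, replace $U$ by a bijection onto the outputs of $F$ which sends inputs in $\Lambda$ to outputs in $\Lambda$. By \eqref{eq:count}, one output $o\in\Lambda$ of $F$ is then the image of a site outside $\Lambda$. Let $T$ be the compression of $D_\omega U'$ to $\ell^2(\Lambda)$. We have
\[
T^*\delta_o=0,\qquad 1-T^*T=\sum_{z\notin F'}\eps_z^2\Ket{x_z}\Bra{x_z},
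\]
and therefore
\[
1-\lim_k\|T^k\delta_o\|^2=\sum_{z\notin F'}L_z,\qquad L_z=\eps_z^2\sum_k|(T^k\delta_o)(x_z)|^2 .
\]
Proposition \ref{prop:contraction}(1) gives $L_z\le\eps_z^2$.

\emph{Step 2: $\bE L_z\le2\cdot2^{-\ell_z/2}$.} We use the fractional moment method of \cite{AM}, which was applied to this model in \cite{ABJ2}. For $0<\rho<1$ let $\psi=(1-\rho T)^{-1}\delta_o$, extended by zero outside $\Lambda$, and put $m(x)=\bE|\psi(x)|^{1/2}$. Since $T$ and $\lambda T$ have the same law for $\lambda\in S^1$,
\[
\bE|\psi(x)|^2=\bE\sum_k\rho^{2k}|(T^k\delta_o)(x)|^2\le1 .
\]
In particular $m\le1$. The sum $\psi=\delta_o+\rho T\psi$ is orthogonal, so
\[
\eps_z^2|\psi(x_z)|^2\le\|\psi\|^2-\|T\psi\|^2\le1 .
\]
The left side is thus bounded by its fourth root, and $\bE L_z\le\sup_\rho m(x_z)$.

Suppose that $z\in V_r$; the other end is treated in the same way, using $r$-cycles. Call a node \emph{good} if it is not in $F$ and has $|r|\le r_0$ in $U'$. All nodes at distance less than $\ell_z$ from $z$ are good. Indeed, the nodes of $F'\cap V_t$ had $|r|>r_0$ already before the modification.

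Let $x=x_0,x_1,x_2,x_3,x_4=x$ be a $t$-cycle whose four nodes are good, and let $x_i'$ be the second input of the node with input $x_i$. Then
\[
\psi(x_{i+1})=\omega_{x_{i+1}}\big(a_i\psi(x_i)+b_i\psi(x_i')\big),\qquad |a_i|<1,\quad|b_i|\le r_0,
\]
with non-random $a_i,b_i$. Going once around the cycle,
\begin{equation}\label{eq:cycle}
|(1-\kappa\omega_x)\psi(x)|\le r_0\sum_{i=0}^3|\psi(x_i')|,
\end{equation}
where $|\kappa|<1$ and $\kappa$ does not depend on $\omega_x$. The phase $\omega_x$ multiplies one row of $T$. By the rank one resolvent formula, $\psi(x)=c\,\omega_x/(1-\nu\omega_x)$ with $c,\nu$ independent of $\omega_x$. Here $|\nu|<1$, since $1-\rho T$ is invertible for all $|\omega_x|\le1$. Now
\[
\int|1-\nu\omega|^{-1/2}d\omega\le\sqrt2,\qquad \int\Big|\frac{1-\kappa\omega}{1-\nu\omega}\Big|^{1/2}d\omega\ge1 .
\]
The first bound holds because $(1-\nu\omega)^{-1/2}$ has mean $1$ and argument in $(-\pi/4,\pi/4)$. The second is subharmonicity. With \eqref{eq:cycle} they give
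\[
m(x)\le\sqrt{2r_0}\,\sum_im(x_i')\le\tfrac12\max_im(x_i') .
\]
The four nodes lie within distance $3/2$ of $x$, and the $x_i'$ within distance $2$. By iteration, $m(x_z)\le2^{-k}$ for every integer $k\ge0$ with $2k<\ell_z$. This proves the claim.

\emph{Step 3: conclusion.} Steps 1 and 2 give $\bE\lim_k\|T^k\delta_o\|^2\ge1-2\delta$. For a unitary $V$, let $\mu(V)$ be the measure of the essential support of its absolutely continuous spectrum. By Theorem \ref{thm:general}(1) and Proposition \ref{prop:contraction}(1),
\[
\bE\,\mu(D_\omega U')=\bE\int\mu\big((D_\omega U')_\zeta\big)\,d\zeta\ge1-2\delta .
\]
Unitaries with trace class difference have equivalent absolutely continuous parts \cite{BK}, so $\mu(D_\omega U)=\mu(D_\omega U')$. As $\delta$ is arbitrary, $\mu(D_\omega U)=1$ almost surely. This means that $D_\omega U$ contains a bilateral shift.
\end{proof}

\begin{cor}\label{cor:sectors}
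Suppose that $|r_z|\le1/128$ in some open sector of the plane and $|t_z|\le1/128$ in another. Then, whatever the other scattering matrices, $\sigma_{ac}(D_\omega U)=S^1$ almost surely.
\end{cor}

\begin{proof}
A path cutting only $r$-edges, or only $t$-edges, can follow any ray at bounded distance. Choose an interface whose ends follow the two bisectors. Then $\ell_z$ grows linearly.
\end{proof}

\begin{rem}
For constant non-zero amplitudes in the sectors, the flux through this interface is not compact. The corollary is a network counterpart of the result of \cite{BY} for half-space Hamiltonians. Condition \eqref{eq:wall} asks for much less: $\ell_z\ge3\log_2s$ at the $s$-th node of each end is enough. The constant $1/128$ is not optimised. One expects any constant below $1/\sqrt2$ to suffice in the corollary; we do not prove this.
\end{rem}

\subsection{Optimality}

The three statements below come from one construction. A resonator placed at a node with leakage $\eps$ reflects the current when the pair (quasienergy, $\zeta$) lies in a square of size $\eps$, whose position we are free to choose. Such squares can cover a line infinitely often when $\sum\eps_j=\infty$, and the whole torus when $\sum\eps_j^2=\infty$. The use of sparse scatterers goes back to Pearson \cite{Pe}, see also \cite{KLS}.

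\begin{thm}\label{thm:optimal}
Say that a Chalker--Coddington model with an interface \emph{realises} a sequence $(\eps_j)$ in $(0,1/4]$ if its non-zero $\eps_z$ are exactly the $\eps_j$. In that case $|\ind(\Phi)|=1$.
\begin{enumerate}
\item Every such sequence with $\sum\eps_j=\infty$ is realised by a model with $\sigma_{ac}(U)=\emptyset$.
\item Every such sequence with $\sum\eps_j^2=\infty$ is realised by a model with $\sigma_{ac}(U_\zeta)=\emptyset$ for all $\zeta$, and $\sigma_{ac}(D_\omega U)=\emptyset$ almost surely.
\item For every null set $N\subset S^1$, some square summable sequence is realised by a model with $\sigma_{ac}(U_\zeta)=\emptyset$ for all $\zeta\in N$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the model.} Take $\Lambda=\{x_1\ge0,\ x_2\ge1\}$. Its vertical boundary cuts only $r$-edges, and its horizontal boundary only $t$-edges. Let $p_j$ be positive even integers with $p_{j+1}\ge p_j+6$, to be chosen in Step 3. Take $q_z=1$ and $r_z,t_z\ge0$, with $r_z=0$ except as follows:
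\begin{itemize}
\item $t_z=\eps_j$ at $(p_j+1,0)$, and $t_z=0$ at all other nodes $(2i+1,0)$ with $i\ge0$;
\item $t_z=0$ at $(p_j,0)$, $(p_j+2,0)$, $(p_j,2)$ and $(p_j+2,2)$;
\item $r_z=\sigma_j:=1-4\eps_j$ at $(p_j+1,\pm2)$.
\end{itemize}
This model realises $(\eps_j)$. It consists of decoupled $t$-cycles, which contribute only eigenvalues, and one half-infinite chain.

The chain has a channel moving left along $x_2=1$, which turns at $x_1=0$ into a channel moving right along $x_2=0$. Near $p=p_j$ the channels pass above and below the two rings
\[
\{p+1,p+2\}\times\{1,2\}\qquad\text{and}\qquad\{p+1,p+2\}\times\{-1,0\}.
\]
Each ring is coupled to the adjacent channel with amplitude $(1-\sigma_j^2)^{1/2}$, and to the other ring with amplitude $\eps_j$. Finally, given $a_j,b_j\in S^1$, we multiply $U$ on the left by the phase $\bar a_j$ at one site of the upper ring, and by $\bar b_j$ at one site of the lower ring.

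\emph{Step 2: one resonator.} We drop the index $j$. For $\lambda\in S^1$ consider a solution of $\psi=\lambda U_\zeta\psi$ on the chain, not necessarily square summable. A round trip in the upper ring contributes the phase $u=\bar a\lambda^4$, and one in the lower ring the phase $v=\bar b\lambda^4\zeta^4$. The vector $\xi=(\psi(p+1,0),\psi(p+2,1))$ solves
\[
\xi=\sigma\diag(v,u)\,O\xi+(1-\sigma^2)^{1/2}\xi_{in},\qquad O=\begin{pmatrix}\sqrt{1-\eps^2}&\eps\\-\eps&\sqrt{1-\eps^2}\end{pmatrix}.
\]
Here the entries of $\xi_{in}$ are, up to phases, the incoming amplitudes $\psi(p,0)$ and $\psi(p+3,1)$. As $\sigma<1$, these determine $\psi$ on the resonator.

By conservation of flux, the outgoing amplitudes $\psi(p,1),\psi(p+3,0)$ are obtained from the incoming ones by a unitary matrix. It is continuous in $(\lambda,\zeta)$ and independent of $p$. Its reflection coefficient $\alpha$, from $\psi(p,0)$ to $\psi(p,1)$, satisfies
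\[
|\alpha|=(1-\sigma^2)\big|\big[O(1-\sigma\diag(v,u)O)^{-1}\big]_{21}\big|=\frac{(1-\sigma^2)\,\eps}{|\det(1-\sigma\diag(v,u)O)|}.
\]
We have $4\eps\le1-\sigma^2\le8\eps$, and the denominator is at least $(1-\sigma)^2=16\eps^2$. If $|u-1|\le\eps$ and $|v-1|\le\eps$, then $\|1-\sigma\diag(v,u)O\|\le4\eps+\eps+\sqrt2\,\eps\le7\eps$. Thus
\begin{equation}\label{eq:reflect}
|\alpha_j|\le\tfrac12\ \text{ always},\qquad |\alpha_j|\ge\tfrac4{49}\ \text{ if }(\lambda^4,\lambda^4\zeta^4)\in K_j,
\end{equation}
where $K_j=\{(y,y')\in S^1\times S^1:\ |y-a_j|\le\eps_j,\ |y'-b_j|\le\eps_j\}$.

\emph{Step 3: the chain.} The transmission coefficients do not vanish. So $\psi$ is determined by $\psi(p_1,0)$, and induction from the closed end gives
\[
\psi(p_j,1)=g_j\,\psi(p_j,0),\qquad g_j=\pm(\lambda^2\zeta)^{-p_j}g_j' .
\]
Here $g_j'$ is a continuous unimodular function of $(\lambda,\zeta)$ which depends only on the earlier resonators. The row of the scattering matrix which gives $\psi(p_j,1)$ shows that
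\[
|\psi(p_j,0)|=k(\alpha_j,g_j)\,|\psi(p_{j+1},0)|,\qquad k(\alpha,g)=\frac{\sqrt{1-|\alpha|^2}}{|g-\alpha|}.
\]
Put $\bar k(\alpha)=\int k(\alpha,g)\,dg$. Since $k^2$ is a Poisson kernel, the Cauchy--Schwarz inequality gives $\bar k\le1$, with equality only at $\alpha=0$. So $\bar k$ is bounded away from $1$ for $4/49\le|\alpha|\le1/2$. Define
\[
M_n=\prod_{j\le n}k(\alpha_j,g_j)/\bar k(\alpha_j).
\]
For a continuous function $f$ on $(S^1)^3$, approximation by trigonometric polynomials shows that
\[
\int f(\lambda,\zeta,\theta\lambda^{-2p})\,d\lambda\longrightarrow\iint f(\lambda,\zeta,g)\,d\lambda\,dg\qquad(p\to\infty),
\]
uniformly in $\zeta,\theta\in S^1$. We can therefore choose $p_1,p_2,\dots$ successively so large that $\int M_n\,d\lambda\le2-2^{-n}$ for all $n$ and all $\zeta$.

Suppose that $U_\zeta$ has absolutely continuous spectrum. Then there is a vector $\phi\ne0$ on the chain whose spectral measure has a density bounded by $1$. For each site $x$, the series $\psi_\lambda(x)=\sum_{l\in\bZ}\lambda^l(U_\zeta^l\phi)(x)$ has norm at most $1$ in $L^2(d\lambda)$. It solves $\psi_\lambda=\lambda U_\zeta\psi_\lambda$ for almost every $\lambda$. Hence
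\begin{equation}\label{eq:sparse}
\int\frac{|\psi_\lambda(p_1,0)|^{1/2}}{\prod_{j\le n}\bar k(\alpha_j)^{1/2}}\,d\lambda
=\int\big(M_n|\psi_\lambda(p_{n+1},0)|\big)^{1/2}d\lambda\le\Big(\int M_n\,d\lambda\Big)^{1/2}.
\end{equation}
If $(\lambda^4,\lambda^4\zeta^4)$ lies in infinitely many $K_j$ for almost every $\lambda$, then by \eqref{eq:reflect} the denominator decreases to $0$ almost everywhere. This forces $\psi_\lambda=0$ almost everywhere, and so $\phi=0$, a contradiction. For such $\zeta$ we conclude that $\sigma_{ac}(U_\zeta)=\emptyset$.

\emph{Step 4: the coverings.} In angular coordinates, $K_j$ contains a square of side $2\eps_j$ centred at $(a_j,b_j)$.

For item 1, take $a_j=b_j=e^{i(\eps_1+\dots+\eps_j)}$. The diagonal of the torus is then covered infinitely often.

For item 2, round each side down to the nearest number $2\pi2^{-l}$. Split the squares into infinitely many finite families, each with total area at least that of the torus. Placing the members of a family on free dyadic cells, in order of decreasing size, covers the torus.

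For item 3, the set $\{(y,\zeta^4y):y\in S^1,\ \zeta\in N\}$ is null. It can thus be covered infinitely often by a sequence of small squares of finite total area.

It remains to treat $D_\omega U$ in item 2. For fixed $\lambda$, the round trip phases $(u_j,v_j)$ are now independent and uniform. By Step 2 and the Borel--Cantelli and Fubini theorems, almost surely $\prod_j\bar k(\alpha_j)=0$ for almost every $\lambda$. The phase at the site $(p_j-1,0)$ makes $g_j$ uniform and independent of $\alpha_1,\dots,\alpha_j$ and $g_1,\dots,g_{j-1}$. Thus $\bE M_n=1$, and by Fatou's lemma $\liminf_n\int M_n\,d\lambda<\infty$ almost surely. We conclude from \eqref{eq:sparse} along a subsequence.
\end{proof}

\begin{rem}
In these examples the non-zero singular values of $\Phi$ are $1$, once, and the $\eps_j$, twice each. Among conditions on the decay of the singular values of the flux, Hilbert--Schmidt is therefore the weakest possible in Theorem \ref{thm:general}(3) and Corollary \ref{cor:random}. Likewise, trace class is the weakest possible in \cite[Theorem 2.1(3)]{ABJ}.
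\end{rem}

\end{document}
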